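\documentclass[envcountsame]{llncs}

\usepackage{times}
\usepackage[totalwidth=450pt,totalheight=640pt]{geometry}
\usepackage{amsmath,amssymb}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\WWW}{\mathcal{W}}
\newcommand{\type}{\mathit{type}_q}
\newcommand{\gleq}{\mathrel{\diamondsuit}}
\newcommand{\piece}[1]{G\langle #1\rangle}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\begin{document}
\pagestyle{plain}

\title{Meta-Kernelization with a Single Reduction Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  \noindent A meta-kernelization theorem yields polynomial kernels for a whole
  family of problems at once. Ganian, Slivovsky, and Szeider proved that every
  graph problem definable in Monadic Second Order (MSO) logic has a kernel with
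  $O(k)$ vertices, where $k$ is the least number of modules of bounded
  rank-width into which the input graph can be partitioned. Their proof
  computes an optimal partition, and it relies on algorithms for
  rank-decompositions and for MSO model checking.

  We give a short proof that needs none of these. The kernelization has one
  rule, which replaces a vertex set of constant size and small cut-rank by a
  smaller one. The modules appear only in the analysis, and the only results we
  import are textbook facts about MSO types and Dickson's lemma. We also give
  an elementary proof of the companion theorem on MSO optimization problems.
\end{abstract}

\section{Introduction}

A kernelization shrinks an instance of a parameterized problem, in polynomial
time, to an equivalent instance whose size is bounded in terms of the
parameter. For width measures such as rank-width one cannot in general expect
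this bound to be polynomial. Ganian, Slivovsky, and Szeider~\cite{GSS} found a
related parameter for which it is polynomial for a very large family of
problems.

Let $\CCC$ be a graph class; as in~\cite{GSS}, we always assume that $\CCC$
contains the graph with one vertex. A \emph{$\CCC$-cover} of a graph is a
partition of its vertex set into modules that induce members of~$\CCC$, and the
\emph{$\CCC$-cover number} is the least number of parts in a $\CCC$-cover. Each
sentence $\varphi$ of monadic second order (MSO) logic defines an \emph{MSO
  model checking problem}.
\begin{quote}
  \textsc{MSO-MC}$_\varphi$\\
  \emph{Instance}: A graph $G$.\\
  \emph{Question}: Is $\varphi$ true in $G$?
\end{quote}
Our purpose is to give a simpler proof of the main result of~\cite{GSS}.

\begin{theorem}[{\cite[Theorem~2]{GSS}}]\label{the:mc}
  For every class $\CCC$ of bounded rank-width and every MSO sentence
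  $\varphi$, the problem \textup{\textsc{MSO-MC}}$_\varphi$ has a polynomial
  kernel with $O(k)$ vertices, where the parameter $k$ is the $\CCC$-cover
  number.
\end{theorem}

The original proof first computes a smallest partition into modules of
rank-width at most~$d$. This step uses the partitivity of modules~\cite{CHM}, a
lemma on merging the rank-decompositions of overlapping modules, and the
rank-width algorithm of Hlin\v{e}n\'y and Oum~\cite{HO}. The proof then
determines the MSO type of each module with the model checking algorithm for
bounded rank-width~\cite{CMR,GH}, and substitutes a small graph of that
type. The later generalization to split-modules by Eiben, Ganian, and
Szeider~\cite{EGS} rests on the same two algorithms.

Our kernelization is the following rule, for suitable constants $t$ and $c$.
\begin{quote}
  \emph{While some set of more than $c$ and at most $2c$ vertices has cut-rank
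    at most $t$, replace it by at most $c$ vertices, as prescribed by a finite
    table.}
\end{quote}
Such sets are found by exhaustive search, and it is routine to choose the table
so that $\varphi$ is preserved. The difficulty is that the rule does not know
the cover. A replacement may cut across many modules and ruin the structure
that is meant to guarantee further replacements. Two observations resolve
this. First, the cover number can be relaxed to the least size of a set
satisfying a fixed MSO formula (Section~\ref{sec:tame}). Second, by Dickson's
lemma, the table can be chosen so that such a minimum never increases
(Section~\ref{sec:mc}). These two sections contain the whole proof. In
particular, polynomial-time MSO model checking on graphs of bounded rank-width
is not an ingredient; it comes out as the case $k=1$.

A second theorem of~\cite{GSS} concerns \emph{MSO optimization problems}, given
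by a formula $\varphi(X)$ and a relation
$\diamondsuit\in\{\leq,\geq\}$.
\begin{quote}
  \textsc{MSO-Opt}$^\diamondsuit_\varphi$\\
  \emph{Instance}: A graph $G$ and a number $r\in\Nat$.\\
  \emph{Question}: Does some $S\subseteq V(G)$ with $|S|\gleq r$ satisfy
  $G\models\varphi(S)$?
\end{quote}

\begin{theorem}[{\cite[Theorem~3]{GSS}}]\label{the:opt}
  For every class $\CCC$ of bounded rank-width, each MSO optimization problem
  has a polynomial bikernel with $O(k)$ vertices, where the parameter $k$ is
  the $\CCC$-cover number. The bikernel is an instance of the annotated version
  of the problem.
\end{theorem}

We prove this in Section~\ref{sec:opt}. There we keep the plan of~\cite{GSS},
but the lemmas developed for Theorem~\ref{the:mc} again let us dispense with
partitivity and with both algorithms. Neither proof needs the computation of a
\emph{smallest} cover~\cite[Theorem~1]{GSS}, and we do not reprove that result.

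Several of our tools have a history. Deciding MSO properties by local
replacement, without a decomposition, is due to Arnborg, Courcelle,
Proskurowski, and Seese~\cite{ACPS}. They work with bounded treewidth, and the
width bound is part of the property that their rules preserve. Their method was
extended to optimization problems of finite integer index~\cite{BF}, and it
underlies protrusion replacement~\cite{BFLPST}. Lemma~\ref{lem:tame} is a
version of the splitting step in the approximation algorithm of Oum and
Seymour~\cite{OS}, which goes back to Robertson and Seymour~\cite{RS}.
Lemma~\ref{lem:join} is the usual composition lemma in the style of Feferman
and Vaught (cf.~\cite{CMR,Libkin}). What we add is the treatment of the
parameter by the two observations above, which we have not seen elsewhere.

\section{Preliminaries}\label{sec:prel}

We write $\Nat$ for the positive integers, $\Nat_0$ for $\Nat\cup\{0\}$, and
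$[i]$ for $\{1,\dots,i\}$. Vectors are compared coordinate by coordinate.

\begin{fact}[Dickson's lemma~\cite{Dickson}]\label{fact:dickson}
  Let $I$ be a finite set. Every $F\subseteq(\Nat_0\cup\{\infty\})^I$ has a
  finite subset $F_0$ such that for each $f\in F$ there is an $f_0\in F_0$ with
  $f_0\leq f$.
\end{fact}
The lemma is usually stated without $\infty$. To get the form above, apply it
once for each pattern of infinite coordinates.

\paragraph{Graphs.}
Graphs are finite, simple, and undirected. A \emph{module} of $G$ is a nonempty
set $M\subseteq V(G)$ whose vertices all have the same neighbors outside~$M$.
The union of modules that share a vertex $s$ is again a module, because each of
its vertices has the same neighbors as $s$ outside the union.

\paragraph{Rank-width.}
Let $A_G[X,Y]$ be the submatrix of the adjacency matrix of $G$ over
$\mathrm{GF}(2)$ with rows $X$ and columns~$Y$. The \emph{cut-rank} $\rho_G(X)$
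is the rank of $A_G[X,V(G)\setminus X]$; it does not change when $X$ is
complemented. A \emph{rank-decomposition} of $G$ is a tree of maximum degree at
most~$3$ whose leaves are the vertices of~$G$. Each edge of the tree divides
$V(G)$ into two \emph{sides}. The graph has \emph{rank-width} at most $d$ if it
has at most one vertex, or a rank-decomposition in which all sides have
cut-rank at most~$d$.

\medskip\noindent
For the rest of the paper we fix $\CCC$ and a bound $d$ on the rank-width of
its members, and we put
\[
  t=3(d+1)+1 \qquad\text{and}\qquad L=[2^t].
\]

\paragraph{Monadic Second-Order Logic on Graphs.}
A \emph{labeled graph} is a graph, possibly empty, in which each vertex carries
one label from~$L$. An ordinary graph is regarded as having label~$1$
everywhere. MSO formulas are built from the atoms $E(x,y)$, $x=y$, $X(x)$, and
``$x$ has label~$a$'' by Boolean connectives and by quantification over
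vertices and vertex sets. For a labeled graph $H$ and $S\subseteq V(H)$, the
\emph{$q$-type} $\type(H,S)$ is the set of formulas of quantifier rank at
most~$q$, with no free variable other than~$X$, that hold in $H$ when $X$ is
interpreted as~$S$. Note that sentences are among these formulas.

The \emph{$q$-round game} on $(H,S)$ and $(H',S')$ has two players. In each
round the spoiler chooses a vertex or a vertex set in one of the graphs, and
the duplicator must choose an object of the same kind in the other. The
duplicator wins if $S$ and the objects chosen in $H$ satisfy the same atomic
formulas as $S'$ and the corresponding objects in~$H'$.

\begin{fact}[{\cite[Proposition~7.5 and Theorem~7.7]{Libkin}}]\label{fact:types}
  For each $q$ there are finitely many $q$-types. Moreover,
  $\type(H,S)=\type(H',S')$ if and only if the duplicator has a winning
  strategy in the $q$-round game on $(H,S)$ and $(H',S')$.
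\end{fact}

\paragraph{Kernels.}
A problem has a \emph{polynomial bikernel} if a polynomial-time algorithm maps
each instance with parameter~$k$ to an equivalent instance of some fixed
problem, whose size and parameter are polynomial in~$k$. It has a
\emph{polynomial kernel} if the two problems are the same. Our algorithms are
given neither $k$ nor a cover. The $\CCC$-cover number of a graph is at most
its number of vertices, so only the size of the output needs to be
bounded. Constants, including the degrees of running times, may depend on
$\varphi$ and~$d$.

\section{Tame Modules}\label{sec:tame}

We replace bounded rank-width by a consequence of it that is easy to express in
MSO logic.

\begin{definition}\label{def:tame}
  A set $X\subseteq V(G)$ is \emph{thin} if $\rho_G(X)\leq t$. A module $M$ of
  $G$ is \emph{tame} if every thin subset of $M$ with at least two vertices can
  be partitioned into two nonempty thin sets. A set $S\subseteq V(G)$ is an
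  \emph{anchor set} if every vertex of $G$ lies in a tame module that
  meets~$S$.
\end{definition}

Modules have cut-rank at most~$1$, so they are thin. A set $X$ is thin if and
only if for all $x_0,\dots,x_t\in X$ there is a nonempty
$I\subseteq\{0,\dots,t\}$ such that each $y\notin X$ is adjacent to $x_i$ for
an even number of indices $i\in I$. As $t$ is fixed, this is a first-order
condition, and so is being a module. Definition~\ref{def:tame} therefore
translates directly into an MSO formula $\kappa(X)$ such that
\[
  G\models\kappa(S) \quad\Longleftrightarrow\quad
  S \text{ is an anchor set of } G .
\]

\begin{lemma}\label{lem:tame}
  Every module $M$ of $G$ such that $G[M]$ has rank-width at most $d$ is
  tame. Hence a graph with $\CCC$-cover number $k$ has an anchor set of
  size~$k$.
\end{lemma}
\begin{proof}
  Let $V=V(G)$ and $b=d+1$, so that $t=3b+1$. Let $X\subseteq M$ be thin with
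  $|X|\geq2$. If $\rho_G(X)<t$, we split off any one vertex, which raises the
  cut-rank by at most~$1$. So assume $\rho_G(X)=t$, and let $W\subseteq
  V\setminus X$ index $t$ columns that span the column space of
  $A_G[X,V\setminus X]$.

  Take a rank-decomposition witnessing that $G[M]$ has rank-width at
  most~$d$. It has an edge with at most $2b$ elements of $W$ on either
  side. Otherwise, direct every edge towards a side with more than $2b$
  elements of~$W$, and consider a node with no outgoing edge. This node is not
  a leaf, and each branch at it contains at most $b$ elements of~$W$. The side
  to which an incident edge points consists of at most two branches, a
  contradiction.

  Let $Y$ be either side of this edge. Since $M$ is a module, the columns
  outside $M$ are constant on~$Y$, so $\rho_G(Y)\leq d+1=b$. Now consider the
  matrix with rows $X\cap Y$ and columns $(V\setminus X)\cup(V\setminus Y)$.
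  Its columns in $V\setminus X$ are spanned by those in~$W$. So all its columns
  are spanned by those in $W\cap Y$ and those in $V\setminus Y$, and
  \[
    \rho_G(X\cap Y)\;\leq\;|W\cap Y|+\rho_G(Y)\;\leq\;3b\;<\;t .
  \]
  Thus the two sides partition $X$ into thin sets. Neither set equals~$X$,
  because $\rho_G(X)=t$, and so both are nonempty.

  For the last claim, pick one vertex from each part of a smallest
  $\CCC$-cover.
\end{proof}

\begin{lemma}\label{lem:count}
  Let $c\in\Nat$, and suppose that $G$ has no thin set $X$ with
  $c<|X|\leq2c$. Then $|V(G)|\leq c\,|S|$ for every anchor set $S$ of~$G$.
\end{lemma}
\begin{proof}
  Suppose a tame module has more than $c$ vertices, and let $X$ be a minimal
  thin subset of it with $|X|>c$. Then $X$ is the union of two smaller thin
  sets, so $|X|\leq 2c$, contrary to the assumption. Hence all tame modules
  have at most $c$ vertices.

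  Fix $s\in S$ and form the union of all tame modules containing~$s$, adding
  one module at a time. Each partial union is a module, hence thin, and each
  step adds at most $c$ vertices. So the size can never pass~$c$. These unions,
  one for each $s\in S$, cover~$V(G)$.
\end{proof}

\section{Kernels for MSO Model Checking}\label{sec:mc}

We describe replacements by the following operation, a variant of those of
Wanke~\cite{Wanke}. A \emph{pattern} is a triple $\gamma=(B,g,h)$ with
$B\subseteq L\times L$ and $g,h\colon L\to L$. The \emph{join}
$H\otimes_\gamma K$ of two labeled graphs is obtained from their disjoint union
in two steps. First, make $x\in V(H)$ adjacent to $y\in V(K)$ whenever their
pair of labels is in~$B$. Then apply $g$ to the labels in $H$ and $h$ to the
labels in~$K$.

If $X$ is thin in~$G$, then $A_G[X,V(G)\setminus X]$ has at most $2^t$ distinct
rows. Number them $1,2,\dots$ in any order, and let $\piece{X}$ be the graph
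$G[X]$ with each vertex labeled by the number of its row. For a module $M$ we
have $\piece{M}=G[M]$. If $X$ and $Y$ are disjoint and $X$, $Y$, and $X\cup Y$
are thin, then
\begin{equation}\label{eq:join}
  \piece{X\cup Y}=\piece{X}\otimes_\gamma\piece{Y}
\end{equation}
for a pattern $\gamma$ that can be read off from~$G$. Indeed, the label of a
vertex in an operand determines its neighbors outside that operand. So the
labels determine both the edges between $X$ and $Y$ and the labels in
$\piece{X\cup Y}$. When $X\cup Y=V(G)$, the left-hand side is~$G$, and we let
$g$ and $h$ be constantly~$1$.

In the next two lemmas, $q$ is an arbitrary constant.

\begin{lemma}\label{lem:join}
  For $S\subseteq V(H)$ and $T\subseteq V(K)$, the type
  $\type(H\otimes_\gamma K,S\cup T)$ depends only on $\gamma$, $\type(H,S)$,
  and $\type(K,T)$.
\end{lemma}
\begin{proof}
  Let $(H',S')$ and $(K',T')$ have the same $q$-types as $(H,S)$ and $(K,T)$,
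  respectively. Fact~\ref{fact:types} gives the duplicator two winning
  strategies, which are run side by side in the game on the joins. A vertex is
  answered in the game of the operand that contains it. A set is cut into its
  two parts and answered by the union of the two responses. Each of the two
  games lasts at most $q$ rounds, so all atomic formulas within one operand are
  preserved, including the old labels. The old labels determine the new labels
  and the edges between the operands. Hence the duplicator wins.
\end{proof}

\begin{definition}
  The \emph{profile} of a labeled graph $H$ is the vector $f_H$, indexed by the
  $q$-types, with
  \[
    f_H(\tau)=\min\{\,|S| : S\subseteq V(H),\ \type(H,S)=\tau\,\},
  \]
  where $\min\emptyset=\infty$. We say that $R$ \emph{dominates} $H$ if
  $f_R\leq f_H$. Equivalently, for every $S\subseteq V(H)$ there is an
  $S'\subseteq V(R)$ with $|S'|\leq|S|$ and $\type(R,S')=\type(H,S)$.
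\end{definition}

\begin{lemma}\label{lem:dominate}
  There is a $c\in\Nat$ such that every labeled graph is dominated by a labeled
  graph with at most $c$ vertices.
\end{lemma}
\begin{proof}
  There are finitely many $q$-types, so Fact~\ref{fact:dickson} applies to the
  set $F$ of all profiles. Choose one labeled graph for each profile in~$F_0$,
  and let $c$ bound their numbers of vertices.
\end{proof}

\begin{proof}[of Theorem~\ref{the:mc}]
  Let $q$ be the larger of the quantifier ranks of $\varphi$ and~$\kappa$, and
  take $c$ from Lemma~\ref{lem:dominate}. We apply the following rule for as
  long as possible.
  \begin{quote}
    \textbf{Rule.} Find a thin set $X$ with $c<|X|\leq2c$, and write
    $G=\piece{X}\otimes_\gamma K$ with $K=\piece{V(G)\setminus X}$ as
    in~\eqref{eq:join}. Replace $G$ by $G'=R\otimes_\gamma K$, where $R$ has at
    most $c$ vertices and dominates $\piece{X}$.
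  \end{quote}
  We find $X$ by trying all sets of at most $2c$ vertices. Up to isomorphism
  there are finitely many possibilities for $\piece{X}$, so $R$ can be looked
  up in a fixed table. Every application decreases the number of vertices.
  Hence the total running time is polynomial.

  Consider one application, and let $S$ be an anchor set of~$G$. By domination
  there is an $S_R\subseteq V(R)$ with $|S_R|\leq|S\cap X|$ and
  $\type(R,S_R)=\type(\piece{X},S\cap X)$. Put $S'=S_R\cup(S\setminus X)$. Then
  $|S'|\leq|S|$, and $\type(G',S')=\type(G,S)$ by Lemma~\ref{lem:join}. It
  follows that $G$ and $G'$ agree on~$\varphi$, and that
  $G'\models\kappa(S')$. So $G'$ has an anchor set that is no larger than~$S$.

  By Lemma~\ref{lem:tame}, the input graph has an anchor set of size~$k$. The
  final graph therefore agrees with the input on $\varphi$ and has an anchor
  set of size at most~$k$. Since the rule does not apply to it,
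  Lemma~\ref{lem:count} shows that it has at most $ck$ vertices.
\end{proof}

The use of Dickson's lemma does not make the construction ineffective. The
proof only needs that every labeled graph with at most $2c$ vertices is
dominated by one with at most $c$ vertices. For a given $c$, this can be tested
by solving finitely many finite games. Trying $c=1,2,\dots$ thus computes a
suitable constant and table from $\varphi$ and~$d$.

\section{Kernels for MSO Optimization}\label{sec:opt}

The rule above may lower the optimum of an optimization problem, so for
Theorem~\ref{the:opt} we have to record exact profiles. We store them in the
annotations of~\cite{GSS}. An \emph{annotation} of $G$ is a set $\WWW$ of
triples $(X,Y,w)$ with $X,Y\subseteq V(G)$ and $w\in\Nat$. The weight $\WWW(Z)$
of a vertex set $Z$ is the sum of $w$ over all triples with $X\subseteq Z$ and
$Y\cap Z=\emptyset$.
\begin{quote}
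  $a$\textsc{MSO-Opt}$^\diamondsuit_\varphi$\\
  \emph{Instance}: A graph $G$, an annotation $\WWW$, and a number $r\in\Nat$,
  with numbers written in binary.\\
  \emph{Question}: Does some $Z\subseteq V(G)$ with $\WWW(Z)\gleq r$ satisfy
  $G\models\varphi(Z)$?
\end{quote}

A \emph{thin tree} for $X\subseteq V(G)$ is a rooted binary tree whose nodes
are thin sets, such that the root is~$X$, the leaves are singletons, and every
other node is the disjoint union of its two children. Such trees can be built
greedily inside tame modules, using the next lemma. The idea of capturing sets
of small cut-rank by implications, after guessing a few vertices, also appears
in~\cite{BPPSS}.

\begin{lemma}\label{lem:split}
  Given $G$ and $X\subseteq V(G)$, one can in polynomial time partition $X$
  into two nonempty thin sets or determine that this is impossible.
\end{lemma}
\begin{proof}
  A \emph{core} is a pair $(P,Q)$ of vertex sets such that $|P|=|Q|\leq t$ and
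  $A_G[P,Q]$ is nonsingular; we allow $P=Q=\emptyset$. It \emph{certifies} a
  set $Y$ if $P\subseteq Y$, $Q\cap Y=\emptyset$, and
  $A_G[P\cup\{u\},Q\cup\{v\}]$ has rank $|P|$ for all $u\in Y$ and $v\notin Y$.
  A nonsingular submatrix that has no nonsingular extension by one row and one
  column has the same rank as the whole matrix. Hence $Y$ is thin if and only
  if some core certifies it.

  For a fixed core, certification is a conjunction of conditions of the forms
  ``$u\in Y$'', ``$v\notin Y$'', and ``$u\notin Y$ or $v\in Y$''. We try all of
  the polynomially many choices of two cores and two vertices $y,z\in X$. For
  each choice we look for a set $Y\subseteq X$ with $y\in Y$ and $z\notin Y$
  such that the first core certifies $Y$ and the second certifies
  $X\setminus Y$. This is an instance of \textsc{2-Sat} with one variable for
  each vertex of~$X$, and so it can be solved in polynomial time~\cite{APT}.
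\end{proof}

As in~\cite{GSS}, we assemble a partition from the smallest modules containing
two given vertices. Merging them is easier here, because cut-ranks are measured
in $G$ and the bound $d$ need not be maintained.

\begin{lemma}\label{lem:cover}
  Given a graph $G$ with $\CCC$-cover number~$k$, one can in polynomial time
  compute a partition of $V(G)$ into at most $k$ modules, together with a thin
  tree for each of them.
\end{lemma}
\begin{proof}
  For all vertices $u,v$, not necessarily distinct, start from $\{u,v\}$ and
  keep adding vertices that are adjacent to some but not all of the current
  set. The result $M_{uv}$ is a module, and it lies in every module containing
  $u$ and~$v$. Split $M_{uv}$ recursively by Lemma~\ref{lem:split}, and keep it
  if this produces a thin tree. If $u$ and $v$ lie in the same part of a
  smallest $\CCC$-cover, then $M_{uv}$ is a subset of that part, which is tame
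  by Lemma~\ref{lem:tame}. In this case the recursion cannot get stuck, and
  $M_{uv}$ is kept.

  While two kept modules $M$ and $N$ intersect, replace them by the module
  $M\cup N$. If one contains the other, we already have a thin tree for the
  union. Otherwise pick $z\in M\setminus N$. Every $Y\subseteq N$ satisfies
  $\rho_G(Y\setminus M)\leq\rho_G(Y)$, since on the rows $Y\setminus M$ the new
  columns $Y\cap M$ are copies of the old column~$z$. So we get a thin tree for
  $N\setminus M$ by removing $M$ from all nodes of the tree for $N$ and
  discarding empty and repeated sets. We place this tree and the tree for $M$
  below a new root $M\cup N$.

  In the end the kept modules are disjoint, and any two vertices from the same
  part of the cover lie in a common one. So they partition $V(G)$, and there
  are at most $k$ of them.
\end{proof}

The annotation and the final case distinction in the following proof are those
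of~\cite{GSS}. The recurrence is the standard dynamic program
(cf.~\cite{CMR}).

\begin{proof}[of Theorem~\ref{the:opt}]
  Let $q$ be the quantifier rank of~$\varphi$. We treat the relation~$\leq$.
  For~$\geq$, use maxima and $-\infty$ in place of minima and~$\infty$, both in
  the definition of profiles and below. Let $(G,r)$ be an instance with $n$
  vertices. We may assume $r\leq n+1$.

  Take modules $U_1,\dots,U_m$ with $m\leq k$ from Lemma~\ref{lem:cover}. By
  Lemma~\ref{lem:join}, each of the finitely many patterns $\gamma$ induces an
  operation $\otimes_\gamma$ on the finite set of $q$-types, and
  \[
    f_{H\otimes_\gamma K}(\tau)=
    \min\{\,f_H(\sigma)+f_K(\sigma') : \sigma\otimes_\gamma\sigma'=\tau\,\}.
  \]
  Applying this and~\eqref{eq:join} from the leaves of the thin trees upwards,
  we obtain the profile $f_i$ of $\piece{U_i}=G[U_i]$ for each $i\in[m]$ in
  polynomial time.

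  The \emph{support} of a profile is the set of types at which it is
  finite. For each of the finitely many supports that arise from nonempty
  graphs, fix one such graph in advance. Let $H_i$ be a copy of the graph fixed
  for the support of~$f_i$. We construct $G'$ by substituting $H_i$ for $U_i$,
  one $i$ at a time, giving each new vertex the neighbors that $U_i$ had
  outside itself. Then $G'$ has $O(m)$ vertices.

  Say that $S\subseteq V(G)$ \emph{matches} $Z\subseteq V(G')$ if
  $\type(G[U_i],S\cap U_i)=\type(H_i,Z\cap V(H_i))$ for all~$i$. Each
  substitution exchanges one operand of a join. So if $S$ matches~$Z$, then $m$
  applications of Lemma~\ref{lem:join} show that $G\models\varphi(S)$ if and
  only if $G'\models\varphi(Z)$. As the supports agree, every $S$ matches
  some~$Z$, and every $Z$ is matched by some~$S$. Let $\WWW$ consist of the
  triples
  \[
    \bigl(X,\ V(H_i)\setminus X,\ f_i(\type(H_i,X))\bigr)
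    \qquad\text{for } i\in[m] \text{ and } X\subseteq V(H_i),
  \]
  omitting those of weight~$0$. Then $\WWW(Z)$ is the least size of a set that
  matches~$Z$. Hence $(G',\WWW,r)$ is equivalent to $(G,r)$.

  There are $O(m)$ triples, each with constantly many vertices and weight at
  most~$n$. So the new instance has size $O(m^2+m\log n)$. If $n\leq2^m$, this
  is $O(k^2)$, and we output the instance. Otherwise we solve it by brute force
  in time $2^{O(m)}n^{O(1)}=n^{O(1)}$ and output a fixed instance with the same
  answer.
\end{proof}

\section{Conclusion}

The kernelizations of~\cite{GSS,EGS} first locate the structure measured by the
parameter and then compress it. For MSO model checking and the $\CCC$-cover
number, the first phase is unnecessary. It is enough that a relaxation of the
parameter is an MSO-definable minimum, and that this minimum bounds the size of
irreducible graphs. Since the minimum only has to be kept from growing, no
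condition such as finite integer index~\cite{BF,BFLPST} is required.

The simplification has a cost in running time. Exhaustive search makes the
degree of the polynomial depend on $\varphi$ and~$d$. Theorem~\ref{the:mc}
permits this, but the original algorithm avoids it. It would be interesting to
know whether our rule can be applied with a fixed degree by equally elementary
means, and whether Theorem~\ref{the:opt} also follows from a single local rule.

\end{document}
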